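\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
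\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Stable hyperelliptic curves over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the functor of points of the closure of the hyperelliptic locus in the stack of stable curves over $\ZZ$, the prime $2$ included. It parametrises admissible double covers of rational curves, which may be inseparable on some components. We deduce that this closure is a flat local complete intersection with normal, locally factorial fibres. In genus at least three its fibre in characteristic two is singular in codimension exactly five, and we identify the singular points. As an application, we extend Cornalba's computation of its Picard group to every characteristic and to $\ZZ$.
\end{abstract}

\maketitle
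\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Smooth hyperelliptic curves of genus $g\geq2$ form a closed substack $\cH_g$ of $\mathcal M_g$, smooth over $\ZZ$ \cite{LL,LK}. Let $\Hbar_g$ be its schematic closure in $\Mbar_g$. Over $\ZZ[\frac12]$ this stack is smooth, and it can be studied through admissible covers \cite{HM,ACV} or through the hyperelliptic involution. Its divisor theory over the complex numbers was worked out in \cite{CH,Cor}.

Both methods break down at the prime $2$. The involution of a limit curve may be the identity on a whole component, and the limit of the double cover is then a Frobenius morphism there. The \emph{geometric points} of $\Hbar_g$ are nevertheless understood, by work of Maugeais \cite{Mau}, who proved the relevant lifting theorem, and of Yamaki \cite{Yam}. Much less is known about the \emph{scheme structure}. Bertin \cite{Ber} observed that for $g\geq3$ the compactification in characteristic two is smooth in codimension one, but not smooth. The recent account of Schwegele \cite{Schw} characterises the geometric points in all characteristics, and gives a modular description over $\ZZ[\frac12]$. In another direction, one can mark the branch points and keep them apart in the limit \cite{AO}. Hippold \cite{Hip} obtains in this way a log smooth model over $\ZZ_{(2)}$, which is a different stack from $\Hbar_g$.

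The problem left open is to say which families of stable curves belong to $\Hbar_g$ when $2$ is not invertible, and what the stack looks like there. Asking for an involution that is hyperelliptic on the fibres gives the wrong answer (Example \ref{exa:involution}). Instead, we call a finite map of degree two onto a prestable curve of genus zero an \emph{admissible double cover} if, over each node of the target, it is either \'etale or of the form
\[\{uv=t\}\longrightarrow\{xy=t^2\},\qquad x=\eps u^2,\quad y=\eps^{-1}v^2,\]
for a unit $\eps$ on the source. We make no separability assumption.

\begin{mainthm}[$=$ Theorem \ref{thm:modular}]\label{A}
A stable curve of genus $g$ over an arbitrary scheme is an object of $\Hbar_g$ if and only if it is the source of an admissible double cover. The cover is unique up to unique isomorphism.
\end{mainthm}

This description gives access to the local geometry. In \S\ref{sec:defect} we attach to a stable hyperelliptic curve $C$ an integer $\df(C)\geq0$, its \emph{defect}. It is read off from the ramification next to the inseparable components, and it is zero outside characteristic two.

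\begin{mainthm}[$=$ Theorem \ref{thm:sing}]\label{B}
The stack $\Hbar_g$ is flat over $\ZZ$, and is \'etale locally cut out in $\Mbar_g$ by a regular sequence of length $g-2$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item the tangent space to a geometric fibre at $C$ has dimension $2g-1+\df(C)$;
\item for $g\geq3$, the singular locus of $\Hbar_g\otimes\overline{\mathbb F}_2$ has codimension exactly five;
\item $\Hbar_g$ and all its geometric fibres are irreducible, normal and locally factorial;
\item $\Hbar_g$ is regular if and only if $g\leq3$.
\end{enumerate}
\end{mainthm}

For instance, $\Hbar_3\to\Spec\ZZ$ fails to be smooth at exactly one point: a rational curve with three supersingular elliptic tails, in characteristic two.

Cornalba \cite{Cor} proved that $\Pic(\Hbar_g\otimes\mathbb C)$ is free of rank $g$. Local factoriality allows us to remove the restriction on the base.

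\begin{mainthm}[$=$ Theorem \ref{thm:pic}]\label{C}
The group $\Pic(\Hbar_g)$ is free of rank $g$. For every algebraically closed field $k$, the restriction $\Pic(\Hbar_g)\to\Pic(\Hbar_g\otimes k)$ is an isomorphism.
\end{mainthm}

The proofs rest on two counts. In \S\ref{sec:covers} we show that covers with singular source depend on at most $2g-2$ parameters. An inseparable component with $m$ nodes has $m-2$ more moduli than expected, but its nodes more than make up for this. In \S\ref{sec:deformations} we show that extending a cover to a deformation of its source imposes at most $g-2$ equations. The resulting locus is therefore a flat complete intersection, and in \S\ref{sec:closure} we identify it with $\Hbar_g$. This also recovers the known statements about geometric points, which we do not use. We compute tangent spaces in \S\ref{sec:local} and the Picard group in \S\ref{sec:pic}.

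\subsection*{Conventions}
We fix $g\geq2$, and $k$ denotes an algebraically closed field. A prestable curve is a proper, flat, finitely presented algebraic space over the base whose geometric fibres are connected nodal curves. From \cite{LL,LK} we use the following fact: the smooth curves of genus $g$ that are flat double covers of a smooth curve of genus zero form a closed substack $\cH_g\subset\mathcal M_g$, smooth of relative dimension $2g-1$ over $\ZZ$. A stack is called locally factorial if its strictly henselian local rings are factorial.

\section{Admissible double covers}\label{sec:covers}

\subsection{Definition}
By \emph{coordinates} at a node of a prestable curve we mean two elements $u,v$ of the strictly henselian (or complete) local ring that generate the maximal ideal on the fibre, and whose product $t=uv$ comes from the base. We shall use the following standard fact \cite[\S\S3.7--3.8]{Moc}, \cite[\S2]{Kat}. Over a complete Noetherian local ring $A$, two systems of coordinates in the complete local ring, with the same ordering of the branches, are related by
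\begin{equation}\label{eqn:coordinates}
u'=\alpha u,\qquad v'=\beta v,\qquad\text{where $\alpha,\beta$ are units and }\alpha\beta\in A.
\end{equation}

\begin{definition}\label{def:cover}
Let $C\to S$ be a stable curve of genus $g$. An \emph{admissible double cover} is a finite $S$-morphism $\psi\colon C\to P$ to a prestable curve of genus zero such that:
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is locally free of degree two over the smooth locus of $P\to S$;
\item every node $p$ of a geometric fibre of $P$ is even or odd. Here $p$ is \emph{even} if $\psi$ is \'etale over $p$. It is \emph{odd} if its preimage is a single node $q$, and there are coordinates $u,v$ at $q$, coordinates $x,y$ at $p$, and a unit $\eps\in\OO^{\rm sh}_{C,q}$ such that
\begin{equation}\label{eqn:odd}
x=\eps u^2,\qquad y=\eps^{-1}v^2.
\end{equation}
\end{enumerate}
\end{definition}

The definition is stable under base change and \'etale local on $S$. Over an affine base it is witnessed by finitely many \'etale charts, so it commutes with filtered colimits of rings. Note that $C$ may have nodes over smooth points of $P$.

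\begin{remark}\label{rmk:field}
Equation \eqref{eqn:odd} is the usual shape of a morphism of log curves at a node, as in \cite{Moc}. If $2$ is invertible, then $\eps$ has a square root and can be absorbed into $u$ and $v$, which gives the condition of \cite{HM}. Over $k$, the condition only says that the two branches at $q$ map to the two branches at $p$, each with ramification index two. Covers of this kind over a field, with Frobenius components, appear in \cite{Mau,Yam}.
\end{remark}

\subsection{Covers over a field}\label{sec:defect}
Let $\psi\colon C\to P$ be an admissible double cover over $k$. Let $e$ and $o$ be the numbers of even and odd nodes, so that the dual tree of $P$ has $e+o+1$ vertices. For a vertex $w$, let $P_w\simeq\PP^1$ be the corresponding component, $e_w$ and $o_w$ the numbers of even and odd nodes on it, and $C_w$ the subcurve of $C$ above it. The map $C_w\to P_w$ is flat of degree two. We put
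\[M_w=\psi_*\OO_{C_w}/\OO_{P_w}\simeq\OO(-\ell_w).\]
As $\chi(\OO_{C_w})=2-\ell_w$ and $C_w$ is reduced, we have $\ell_w\geq0$. Hence $\psi_*\OO_{C_w}\simeq\OO\oplus M_w$, and $C_w$ has an equation
\begin{equation}\label{eqn:weierstrass}
z^2+Qz=F,
\end{equation}
where $Q$ and $F$ are binary forms of degrees $\ell_w$ and $2\ell_w$. The genus formula and the stability of $C$ give
\begin{equation}\label{eqn:numerics}
\sum_w\ell_w=g+1+o,\qquad 2\ell_w+2e_w+o_w>4.
\end{equation}

We call $w$ \emph{separable} if $C_w\to P_w$ is generically \'etale, and \emph{inseparable} otherwise. In the second case $k$ has characteristic two and $Q=0$. The nodal curve $C_w$ is then unibranch, hence smooth, and $C_w\to P_w$ is the Frobenius of $\PP^1$. Thus
\[\ell_w=1,\qquad e_w=0,\qquad o_w\geq3\qquad\text{for inseparable }w.\]

Let $p$ be a node on $P_w$, with $w$ inseparable. Choose coordinates as in \eqref{eqn:odd}, with $u$ a parameter on $C_w$, and let $a$ be the coefficient of $v$ in $\eps$. On the other branch, $dy$ is a unit times $(av^2+\dots)\,dv$. We say that $p$ is \emph{deep for $w$} if $a=0$, that is, if $d\psi$ vanishes to order more than two on the other branch. In characteristic two the ramification scheme of \eqref{eqn:weierstrass} is $\{Q=0\}$. So $p$ is deep for $w$ exactly when the adjacent vertex is inseparable, or its form $Q$ has a multiple root at $p$.

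\begin{definition}
Let $d_w$ be the number of nodes that are deep for $w$. The \emph{defect} is
\[\df(C)=\sum_{w\text{ inseparable}}\max\{0,d_w-2\}.\]
\end{definition}

\subsection{Uniqueness}
The next statement justifies the notation $\df(C)$. The corresponding result for the involution is proved in \cite{Schw}. We argue differently, by descending a twist of the dualising sheaf to the rational target through duality. Compare \cite[\S\S2 and 4]{BB}, where $2$ is invertible and the sequence below splits into eigensheaves.

\begin{proposition}\label{prop:unique}
Up to isomorphism, a stable curve over $k$ has at most one admissible double cover.
\end{proposition}

\begin{proof}
Normalise $P$ at its odd nodes, and $C$ at their preimages. These preimages are separating nodes, because the dual graph of $P$ is a tree. We obtain flat double covers $\psi'\colon C'\to P'$ of connected curves, with smooth marked points $q_i\in C'$ and $p_i\in P'$ such that $\psi'^*p_i=2q_i$. Put $L^{-1}=\psi'_*\OO_{C'}/\OO_{P'}$ and $K=\omega_{P'}\otimes L$. Duality gives
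\[0\to K\to\psi'_*\omega_{C'}\to\omega_{P'}\to0,\qquad\psi'^*K\simeq\omega_{C'}.\]
Neither $\omega_{P'}$ nor $\omega_{P'}(p_i)$ has sections, so $H^0(K)=H^0(\omega_{C'})$ and $H^0(K(p_i))=H^0(\omega_{C'}(2q_i))$. Also $H^1(K)=H^0(L^{-1})^\vee=0$, since $C'$ is connected and $H^1(\OO_{P'})=0$. For $N=K(\sum p_i)$ it follows that
\begin{equation}\label{eqn:system}
H^0(N)=H^0(\omega_{C'})+\sum_iH^0(\omega_{C'}(2q_i))\ \subset\ H^0\Big(\omega_{C'}\Big(2\sum_i q_i\Big)\Big).
\end{equation}
By stability $\psi'^*N$ is ample. Hence $N$ is ample, and therefore very ample, as $P'$ is nodal of genus zero. So the linear system \eqref{eqn:system} has no base points, and $\psi'$ is the map onto its image that it defines. This system depends only on $(C',q_i)$.

By the residue theorem, a differential with a pole at no more than one $q_i$ has zero residue at any separating node of $C'$. Such a node would be a base point of \eqref{eqn:system}, so there is none. Thus the nodes at which we normalised $C$ are exactly its separating nodes. The pointed curves $(C',q_i)$, and with them $\psi$, are therefore determined by $C$.
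\end{proof}

\subsection{Counting parameters}
The changes of coordinates in an equation \eqref{eqn:weierstrass} with $\deg Q=\ell$ form the group
\[G_\ell=\mathbb G_a^{\ell+1}\rtimes\big((\mathrm{GL}_2\times\mathbb G_m)/\mathbb G_m\big),\]
of dimension $\ell+5$. The \emph{type} of a cover consists of the dual tree, the parity of its edges, the integers $\ell_w$, and the set of inseparable vertices. There are finitely many types.

\begin{proposition}\label{prop:dimension}
Fix a type with $i$ inseparable vertices, spanning a forest with $c$ connected components. Let $s$ be the number of edges whose ends are both separable. The curves having a cover of this type form a constructible subset of $\Mbar_g\otimes k$ of dimension at most
\begin{equation}\label{eqn:bound}
2g-1-s-i-c.
\end{equation}
Moreover, among the curves having an admissible double cover:
\begin{enumerate}[label=(\roman*)]
\item the singular ones lie in a closed substack of dimension at most $2g-2$;
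\item those for which $P$ has at least two nodes lie in one of dimension at most $2g-3$;
\item those of positive defect lie in one of dimension at most $2g-6$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a separable vertex we choose $(Q,F)$ in a space of dimension $3\ell_w+2$, then $e_w$ points of $P_w$, and then $o_w$ of the finitely many branch points. The group $G_{\ell_w}$ acts on these data with finite stabilisers, by stability. This leaves at most $2\ell_w+e_w-3$ moduli. An inseparable vertex has
\[o_w-3=(2\ell_w+e_w-3)+(o_w-2)\]
moduli. The pieces can be glued in finitely many ways. By \eqref{eqn:numerics},
\[\sum_w(2\ell_w+e_w-3)=2(g+1+o)+2e-3(e+o+1)=2g-1-e-o.\]
There are $e+o-s$ edges with an inseparable end, and $i-c$ of them have two such ends. Hence
\[\sum_{w\text{ inseparable}}(o_w-2)=(e+o-s)+(i-c)-2i.\]
Adding the two sums gives \eqref{eqn:bound}.

If $i>0$ then $i+c\geq2$, and if $i=0$ then $s$ is the number of nodes of $P$. This proves (ii), and also (i) when $P$ is singular. When $P$ is smooth, the singularity of $C$ is a proper closed condition on $(Q,F)$.

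For (iii), take an inseparable vertex with three deep nodes, and suppose that $j$ of the three corresponding neighbours are inseparable. Then $i+c\geq j+2$. On each of the other $3-j$ neighbours $Q$ has a multiple root, which lowers the count by one. The total loss is at least five.
\end{proof}

\section{Deformations of double covers}\label{sec:deformations}

Fix an admissible double cover $\psi\colon C\to P$ over $k$. Let $W$ be the ring of Witt vectors of $k$, or $k$ itself in characteristic zero. The universal deformation ring $\Lambda$ of $C$ is a power series ring over $W$ in $3g-3$ variables \cite{DM}. In this section $A$ is an Artinian local $\Lambda$-algebra with residue field $k$, and $C_A$ is the induced deformation of $C$.

The map $\OO_P\to\psi_*\OO_C$ is injective, so it stays injective in any flat deformation. We therefore define a \emph{lift of $\psi$ over $A$} to be an $A$-flat sheaf of subalgebras $\cB\subset\psi_*\OO_{C_A}$ that reduces to $\OO_P\subset\psi_*\OO_C$, and satisfies \eqref{eqn:odd} in the complete local rings at the odd nodes. The other conditions of Definition \ref{def:cover} then hold by the fibrewise criteria for flatness and \'etaleness.

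\subsection{Odd nodes}
Fix any coordinates on $C_A$ above an odd node, so that the complete local ring is $A[\![u,v]\!]/(uv-t)$. For a unit $\eps$, let $B_\eps$ be the closed subalgebra generated by $x=\eps u^2$ and $y=\eps^{-1}v^2$. It is isomorphic to $A[\![x,y]\!]/(xy-t^2)$, since by flatness injectivity can be checked over $k$.

\begin{lemma}\label{lem:unit}
The completed stalk of every lift is of the form $B_\eps$. We have $B_\eps=B_{\eps'}$ if and only if $\eps'/\eps\in B_\eps$. Consequently, if $A\to A_0$ is surjective and the stalk of a lift reduces to $B_{\eps_0}$ over $A_0$, then it equals $B_\eps$ for some $\eps$ lifting $\eps_0$.
\end{lemma}

\begin{proof}
If \eqref{eqn:odd} holds in coordinates $\alpha u,\beta v$ as in \eqref{eqn:coordinates}, then it holds in the coordinates $u,v$ with the unit $\eps\alpha^2$, after dividing $y$ by $(\alpha\beta)^2\in A^\times$. This proves the first claim.

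If $\eps'=\gamma\eps$ with $\gamma\in B_\eps$, the new generators are $\gamma x$ and $\gamma^{-1}y$, so $B_{\eps'}=B_\eps$. Conversely, suppose $B_{\eps'}=B_\eps$. By \eqref{eqn:coordinates} for this ring, the new generators are $\gamma x$ and $\delta y$, with $\gamma,\delta\in B_\eps^\times$ and $\gamma\delta=\lambda\in A$. The unit $\rho=\eps'/(\gamma\eps)$ then satisfies
\[(\rho-1)u^2=0,\qquad(\lambda\rho-1)v^2=0.\]
Write $\rho=r_0+\sum_{n>0}(r_nu^n+r_{-n}v^n)$ with coefficients in $A$. Reading the first equation in $A(\!(u)\!)$, where $v=t/u$, gives $r_0=1$ and $r_n=0$ for $n>0$. Reading the second in $A(\!(v)\!)$ gives $r_{-n}=0$ for $n>0$. So $\rho=1$.

For the last claim, write the stalk as $B_{\eps'}$. The image of $\eps'$ over $A_0$ is $\gamma_0\eps_0$ with $\gamma_0\in B_{\eps_0}^\times$. Divide $\eps'$ by a lift of $\gamma_0$ to $B_{\eps'}$.
\end{proof}

\subsection{Obstructions}\label{sec:obstructions}
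Let $N_w\subset P_w$ be the divisor of nodes, and consider the sheaf on $P$
\[\cT=\bigoplus_w\cT_w,\qquad\cT_w=T_{P_w}(-N_w)\otimes M_w\simeq\OO_{P_w}(2-\ell_w-e_w-o_w).\]
By \eqref{eqn:numerics} every $\cT_w$ has negative degree, and
\begin{equation}\label{eqn:cohomology}
h^0(\cT)=0,\qquad h^1(\cT)=\sum_w(\ell_w+e_w+o_w-3)=g-2-e.
\end{equation}

Let $A'\to A$ be a surjection of Artinian local $\Lambda$-algebras whose kernel $\fa$ is killed by the maximal ideal. Let $\cB$ be a lift over $A$.

\begin{lemma}\label{lem:local}
The lift $\cB$ extends to $A'$ over any affine open subset of the smooth locus of $P$, and over the completion at any smooth point or odd node. At an even node there is one obstruction, an element of $\fa$. In each case the extensions, when they exist, form a torsor under the sections of $\cT\otimes\fa$.
\end{lemma}

\begin{proof}
Put $M=\psi_*\OO_C/\OO_P$. Given two flat subalgebras extending $\cB$, lift a section of $\cB$ to each of them and subtract. This defines a derivation $\OO_P\to M\otimes\fa$, and flat extensions form a pseudo-torsor under such derivations. Away from the odd nodes $M$ is invertible. Since a derivation of a node vanishes at the origin of both branches, the sheaf of derivations $\OO_P\to M$ equals $\cT$ there. Over the smooth locus, extensions exist by the lifting property of smooth morphisms.

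At an even node, choose coordinates $x,y$ of $\cB$. Lift them to coordinates $x_j,y_j$ at the two nodes of $C_{A'}$ above, for $j=1,2$. The element $t_j=x_jy_j\in A'$ does not depend on the choice, because another choice changes it by an element of $(x,y)\otimes\fa$. An extension exists if and only if $t_1-t_2\in\fa$ vanishes.

At an odd node, fix coordinates on $C_{A'}$ and write the stalk of $\cB$ as $B_\eps$. By Lemma \ref{lem:unit}, its extensions are the $B_{\eps'}$ with $\eps'$ lifting $\eps$. In particular they exist. Replacing $\eps'$ by $\eps'(1+h)$, with $h\in\widehat\OO_{C,q}\otimes\fa$, changes the extension by the derivation
\[x\mapsto xh,\qquad y\mapsto-yh.\]
Here $\widehat M=k[\![u]\!]/k[\![x]\!]\oplus k[\![v]\!]/k[\![y]\!]$, and the image of $h$ in $\widehat M\otimes\fa$ is arbitrary. So we obtain exactly the sections of $\cT\otimes\fa$.
\end{proof}

Suppose that the $e$ local obstructions vanish. Choose an extension over a dense affine open subset of the smooth locus, and one over the completion at each remaining point. Their differences on the punctured formal branches give finitely many principal parts of $\cT\otimes\fa$, hence a class
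\[\ob\in H^1(P,\cT)\otimes\fa.\]
This class is independent of the choices and is compatible with quotients of $\fa$. It vanishes if and only if the choices can be made to agree on the punctured branches. By formal gluing, this happens if and only if $\cB$ extends over all of $P$. The extension is then unique, because $H^0(\cT)=0$.

\subsection{The locus of lifts}

\begin{proposition}\label{prop:ideal}
There is at most one lift of $\psi$ over any $A$. There is an ideal $J\subset\Lambda$, generated by at most $g-2$ elements, such that a lift over $A$ exists if and only if $JA=0$.
\end{proposition}

\begin{proof}
Uniqueness follows from \S\ref{sec:obstructions} by induction on the length. The deformations of $C$ over which $\psi$ lifts thus form a subfunctor of the functor pro-represented by $\Lambda$.

We check that it commutes with fibre products $A_1\times_{A_0}A_2$, for $A_1\to A_0$ surjective. By uniqueness, lifts $\cB_1$ and $\cB_2$ induce the same lift $\cB_0$ over $A_0$. The sheaf $\cB_1\times_{\cB_0}\cB_2$ is a flat deformation of $\OO_P$ \cite[Lemma 3.4]{Schl}. At an odd node, choose coordinates over the fibre product. By Lemma \ref{lem:unit} we may present $\cB_1$ and $\cB_2$ by units $\eps_1$ and $\eps_2$ having the same image over $A_0$. The unit $(\eps_1,\eps_2)$ then presents the fibre product, which is therefore a lift. By Schlessinger's criterion \cite[Theorem 2.11]{Schl} the subfunctor is pro-representable. Its ring is a quotient $\Lambda/J$, since the map on tangent spaces is injective.

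Let $\fm$ be the maximal ideal of $\Lambda$. For large $n$, the Artin--Rees lemma identifies the kernel of
\[A'=\Lambda/(\fm J+\fm^n)\longrightarrow A=\Lambda/(J+\fm^n)\]
with $\fa=J/\fm J$. Divide $A'$ by the $e$ local obstructions, and then by the $h^1(\cT)$ coordinates of $\ob$. The cover lifts over the resulting ring, so $J$ maps to zero in it. Hence $\dim\fa\leq e+h^1(\cT)=g-2$.
\end{proof}

\begin{lemma}\label{lem:algebraise}
The universal curve over $R=\Lambda/J$ has an admissible double cover.
\end{lemma}

\begin{proof}
The lifts over the rings $R/\fm^nR$ are compatible, by uniqueness. Ample line bundles on curves lift, so Grothendieck's existence theorem gives a finite morphism $C_R\to P_R$ to a prestable curve of genus zero. Over the smooth locus it is flat, by the fibrewise criterion. Its degree there is two, because every irreducible component of $P_R$ contains a component of the closed fibre.

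Let $p$ be an odd node of the closed fibre. Fix coordinates $u,v$ in $\OO^{\rm sh}_{C_R,q}$, with $uv=t$. By Lemma \ref{lem:unit} we can choose the units compatibly modulo all powers of $\fm$. We obtain a solution $(x,y,\eps)$, in the complete local rings, of
\[xy=t^2,\qquad x=\eps u^2,\qquad\eps y=v^2.\]
The ring $\OO^{\rm sh}_{C_R,q}$ is finite over the excellent henselian ring $\OO^{\rm sh}_{P_R,p}$, so this is a finite polynomial system over the latter. By Artin--Popescu approximation \cite{Art,Pop} it has a solution in the henselian rings that agrees with the formal one to second order. In that solution $x,y$ are coordinates and $\eps$ is a unit. Thus Definition \ref{def:cover}(ii) holds at the nodes of the closed fibre. Every other node specialises to one of these and inherits its local form; in the odd case it has a single preimage because the degree is two.
\end{proof}

\section{The closure of the hyperelliptic locus}\label{sec:closure}

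We begin with limits of smooth curves. The following lemma is essentially well known; compare \cite{Mau,Yam}.

\begin{lemma}\label{lem:limit}
Let $V$ be a complete discrete valuation ring with residue field $k$, and let $C_V$ be a stable curve with smooth hyperelliptic generic fibre. Then the closed fibre has an admissible double cover that lifts over every Artinian quotient of $V$.
\end{lemma}

\begin{proof}
The hyperelliptic involution $\iota$ extends to $C_V$. We use Raynaud's theorem that the quotient of a prestable $V$-curve by a finite group is prestable, and that smooth points map to smooth points \cite[Appendice]{Ray}, \cite[Proposition 10.3.48]{Liu}. So $P_V=C_V/\iota$ is prestable of genus zero. Its smooth locus is regular and $C_V$ is Cohen--Macaulay, so the quotient map is flat of degree two there.

Over a node with two preimages the map is \'etale. Otherwise the preimage is a node fixed by $\iota$, and $\iota$ preserves its branches, since the image has two branches. Write its complete local ring as the domain $V[\![u,v]\!]/(uv-t)$, with $t\neq0$. By \eqref{eqn:coordinates} and $\iota(t)=t$, we have $\iota(u)=\eps u$ and $\iota(v)=\eps^{-1}v$ for a unit $\eps$. The norms
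\[x=u\,\iota(u)=\eps u^2,\qquad y=v\,\iota(v)=\eps^{-1}v^2\]
are invariant. The ring $V[\![x,y]\!]/(xy-t^2)$ is normal, and $V[\![u,v]\!]/(uv-t)$ is finite over it. The generic degree is two, as one sees at the generic point of a branch of the closed fibre. So the former ring is the whole ring of invariants, and \eqref{eqn:odd} holds.
\end{proof}

Let $C$ be a stable curve over $k$, and let $I\subset\Lambda$ be the ideal of the pullback of $\Hbar_g$. Schematic closure commutes with flat base change, and the completion of a reduced excellent local ring is reduced. Hence $\Lambda/I$ is reduced, and the smooth curves of characteristic zero form a dense open subset $U$ of its spectrum. The punctured spectrum of a Noetherian local ring is Jacobson, and its closed points correspond to one-dimensional quotients. Normalising these quotients, we get
\begin{equation}\label{eqn:arcs}
I=\bigcap\ker(\Lambda\to V).
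\end{equation}
Here $\Lambda\to V$ runs over the local maps to complete discrete valuation rings with residue field $k$ that send the generic point into $U$. In particular, by Lemma \ref{lem:limit}, every geometric point of $\Hbar_g$ has an admissible double cover.

\begin{proposition}\label{prop:equal}
Suppose that $C$ has an admissible double cover $\psi$, with associated ideal $J$. Then $I=J$. The ring $R=\Lambda/J$ is a complete intersection, flat over $W$ of relative dimension $2g-1$, and smooth curves are dense in $\Spec(R\otimes_Wk)$.
\end{proposition}

\begin{proof}
Put $\bar R=R\otimes_Wk$. By Lemma \ref{lem:algebraise}, every geometric fibre of $C_{\bar R}$ has an admissible double cover. Now $\Lambda\otimes_Wk$ is a complete local ring of an \'etale chart of $\Mbar_g\otimes k$. So Proposition \ref{prop:dimension} shows that $\dim\bar R\leq2g-1$, and that the singular curves form a locus of dimension at most $2g-2$ in $\Spec\bar R$.

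By Proposition \ref{prop:ideal}, $\bar R$ is defined by $g-2$ equations in a regular local ring of dimension $3g-3$. These equations therefore form a regular sequence, and the equation of the boundary of $\Mbar_g$ is a non-zero-divisor on $\bar R$. It follows that $R$ is a complete intersection, flat over $W$, and that the boundary equation is a non-zero-divisor on $R$.

Thus the open subscheme of $\Spec R$ where the curve is smooth is schematically dense. Over it the curve is a flat double cover of a smooth curve of genus zero, so it maps to $\cH_g$. Hence $\Spec R$ maps to $\Hbar_g$, that is, $I\subset J$.

Conversely, let $\Lambda\to V$ be as in \eqref{eqn:arcs}. The cover of $C$ given by Lemma \ref{lem:limit} is $\psi$, by Proposition \ref{prop:unique}. So $\psi$ lifts over every Artinian quotient of $V$, and $JV=0$. This gives $J\subset I$.
\end{proof}

\begin{theorem}\label{thm:modular}
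A stable curve $C\to S$ of genus $g$ is an object of $\Hbar_g$ if and only if it has an admissible double cover. The cover is unique up to unique isomorphism.
\end{theorem}

\begin{proof}
By a limit argument we may assume that $S$ is of finite type over $\ZZ$. Call an Artinian local scheme over a closed point of $S$ a \emph{test scheme} if its residue field is the algebraic closure of a finite field.

Given two covers $C\to P_1$ and $C\to P_2$, the isomorphisms $P_1\to P_2$ under $C$ are represented by an algebraic space $Z$, locally of finite type over $S$. The maps $\OO_{P_j}\to\psi_{j*}\OO_C$ are universally injective, so $Z\to S$ is a monomorphism. Every test scheme factors through $Z$, by Propositions \ref{prop:unique} and \ref{prop:ideal}. Hence $Z\to S$ is \'etale and surjective, and so is an isomorphism. This proves uniqueness.

If a cover exists, then every test scheme maps to $\Hbar_g$, by Proposition \ref{prop:equal}. Therefore $S$ does as well.

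For the converse, by uniqueness and \'etale descent it is enough to construct a cover in an \'etale neighbourhood of each closed point of $\Hbar_g$. The completed strictly henselian local ring at such a point is $\Lambda/I=\Lambda/J$, and a cover exists over it by Lemma \ref{lem:algebraise}. The functor of admissible double covers commutes with filtered colimits of rings. So Artin approximation \cite[Theorem 1.12]{Art} provides a cover over an \'etale neighbourhood.
\end{proof}

\section{Local computations}\label{sec:local}

\subsection{Tangent spaces}

\begin{proposition}\label{prop:tangent}
The tangent space to $\Hbar_g\otimes k$ at $C$ has dimension $2g-1+\df(C)$.
\end{proposition}

\begin{proof}
Consider deformations of $C$ over the dual numbers $k[\eta]$. Those for which the obstructions at the even nodes vanish form a vector space $D$. It has dimension $3g-3-e$, since the nodes of $C$ can be smoothed independently. By Proposition \ref{prop:equal}, the tangent space is the kernel of the linear map $\ob\colon D\to H^1(\cT)$. By \eqref{eqn:cohomology} its dimension is $2g-1+\dim\coker(\ob)$.

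The space $D$ is spanned by the locally trivial deformations together with the following \emph{elementary smoothings}. Choose a point $p\in P$ lying under a node of $C$. Keep the deformation trivial away from $\psi^{-1}(p)$, and glue in $uv=\eta$ at each node above $p$, using $u$ on one branch and $v$ on the other. If $p$ is an even node, use at both nodes the coordinates pulled back from $P$.

Let $\Theta_C$ be the sheaf of derivations of $\OO_C$. On the space $H^1(\Theta_C)$ of locally trivial deformations, $\ob$ is induced, up to sign, by the map $\psi_*\Theta_C\to\cT$ that restricts a derivation to $\OO_P$. This map is a direct sum over the vertices. At a separable vertex it is generically surjective, hence surjective on $H^1$. At an inseparable vertex it is zero, since derivations kill squares. So $\coker(\ob)$ is the quotient of $\bigoplus_{w\text{ inseparable}}H^1(\cT_w)$ by the classes of the elementary smoothings.

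For an elementary smoothing at $p$, the cover extends trivially away from $p$. Its class is thus a principal part at $p$. It can contribute to an inseparable vertex $w$ only if $p\in P_w$, in which case $p$ is an odd node. Choose coordinates with $u$ a parameter on $C_w$, and write $\eps=\eps_+(u)+av+O(v^2)$. The same power series defines a local extension over $k[\eta]$. On the punctured $u$-branch we have $v=\eta/u$, so this extension is generated by
\begin{equation}\label{eqn:key}
\eps(u,\eta/u)\,u^2=\eps_+(u)u^2+\eta\,au=x+\eta\,au.
\end{equation}
It differs from the trivial extension by the derivation $x\mapsto au$. The sheaf $\cT_w$ is generated at $p$ by the derivation $x\mapsto xu$. Hence the principal part on $P_w$ is zero if $p$ is deep for $w$, and is a simple pole otherwise.

A node joining two inseparable vertices is deep for both. So each elementary smoothing contributes to at most one inseparable vertex, and $\coker(\ob)$ is the direct sum of the groups
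\[H^1\big(\cT_w(\text{nodes not deep for }w)\big)=H^1\big(\PP^1,\OO(1-d_w)\big).\]
These have dimension $\max\{0,d_w-2\}$.
\end{proof}

The same expansion controls the arithmetic direction.

\begin{lemma}\label{lem:mod4}
If $\df(C)>0$, then $\psi$ does not lift over any deformation of $C$ to $A=W/4W$.
\end{lemma}

\begin{proof}
Suppose that it does, and choose an inseparable vertex $w$ with $d_w\geq3$. Restricting to $P_w\setminus N_w$ gives a double cover of smooth affine $A$-curves. At each missing point choose coordinates as in \eqref{eqn:odd}, and glue in the discs $A[\![u]\!]$ and $A[\![x]\!]$. Both curves become $\PP^1_A$. Since $t\in2A$ has square zero, the map is given there by $x=\eps_+(u)u^2+atu$, as in \eqref{eqn:key}. So it extends to a map $\PP^1_A\to\PP^1_A$ of degree two.

At a deep node $at=0$, so the section $x=0$ pulls back to twice the section $u=0$. Place three such sections at $0,\infty,1$, on both the source and the target. The first two, together with $1\mapsto1$, force the map to be $u\mapsto u^2$. The third then gives $u^2-1=(u-1)^2$. Hence $2=0$ in $A$, a contradiction.
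\end{proof}

\subsection{Examples}
In this subsection $k$ has characteristic two.

\begin{example}\label{exa:star}
Let $m\geq3$, and let $g=g_1+\dots+g_m$ with all $g_j\geq1$. Take smooth double covers $C_j\to\PP^1$ of genus $g_j$, and attach each to a rational curve at one of its ramification points. Together with the Frobenius of the rational curve, these maps form an admissible double cover, by Remark \ref{rmk:field}.

The $j$th node is deep when the form $Q$ of $C_j$ has a multiple root there. This happens for smooth $C_j$, for instance if $Q=x^{g_j+1}$ and $F$ has a simple zero at $x=0$. Having a multiple root is one condition on $Q$, so such pointed curves depend on $2g_j-2$ moduli. When all the nodes are deep, the defect is $m-2$. For $m=3$ we obtain a locus of dimension $2g-6$ on which the defect is one.

For $g=3$, an inseparable vertex must carry three tails of genus one. The Weierstrass equation of a tail has $Q=a_1x+a_3$, and the node is deep if and only if $a_1=0$. This means that the tail is the supersingular elliptic curve. So exactly one curve of genus three has positive defect.
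\end{example}

\begin{example}\label{exa:involution}
Let $C$ be a rational curve with three ordinary elliptic tails. Its involution $\iota$ is $-1$ on the tails and the identity on the rational component. We claim that $\iota$ extends to every first-order deformation of $C$. This is a linear condition, and it is clear for deformations of the tails.

Consider an elementary smoothing $uv=\eta$, with $v$ a parameter on the tail. Write $\iota(v)=f(v)v$, where $f(v)=1+bv+\dots$. The local automorphism $(u,v)\mapsto(f(v)^{-1}u,f(v)v)$ agrees with $\iota$ on the tail, and is $u\mapsto u-b\eta$ on the other branch. There is a vector field on $\PP^1$ with value $-b$ at this node and zero at the other two. It differs from $-b\,\partial_u$ by a derivation of the node, which we absorb into the local automorphism. The pieces then glue, proving the claim.

The pair $(C,\iota)$ therefore has a six-dimensional space of first-order deformations. On the other hand $\df(C)=0$, so the tangent space to $\Hbar_3\otimes k$ has dimension five. Thus an involution that is hyperelliptic on the fibres does not force a family to lie in $\Hbar_3$.
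\end{example}

\subsection{Singularities}

\begin{theorem}\label{thm:sing}
The stack $\Hbar_g$ is flat over $\ZZ$, and is \'etale locally cut out in $\Mbar_g$ by a regular sequence of length $g-2$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item the tangent space to a geometric fibre at $C$ has dimension $2g-1+\df(C)$, so that $\Hbar_g$ is smooth over $\ZZ$ at $C$ if and only if $\df(C)=0$;
\item for $g\geq3$, the singular locus of $\Hbar_g\otimes\overline{\mathbb F}_2$ has codimension exactly five;
\item $\Hbar_g$ and all its geometric fibres are irreducible, normal and locally factorial;
\item $\Hbar_g$ is regular at a closed point $C$ if and only if $\df(C)\leq1$. It is regular everywhere if and only if $g\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:equal}, and (i) from Proposition \ref{prop:tangent}. Part (ii) follows from (i), Proposition \ref{prop:dimension}(iii) and Example \ref{exa:star}.

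Smooth curves are dense in every geometric fibre, by Proposition \ref{prop:equal}. They are parametrised by an open subset of the affine space of pairs $(Q,F)$, which gives irreducibility. A complete intersection local ring that is regular in codimension at most three is factorial, by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}. This proves (iii).

For (iv) we may assume that $\df(C)>0$. The ring $R=\Lambda/J$ has dimension $2g$. If $2\notin\fm_R^2$, then $R$ has $W/4W$ as a quotient, contradicting Lemma \ref{lem:mod4}. So $R$ has the same embedding dimension as $R/2R$, namely $2g-1+\df(C)$. This proves the criterion. By (i) we always have $\df(C)\leq g-2$, while for $g\geq4$ Example \ref{exa:star} gives curves of defect two.
\end{proof}

\section{The Picard group}\label{sec:pic}

Let $\cU\subset\cV\subset\Hbar_g$ be the open substacks on which $P$ has no nodes and at most one node, respectively. The quotient presentation of $\cU$ used below extends those of $\cH_g$ given by Arsie and Vistoli \cite{AV} and, in characteristic two, by Bertin \cite{Ber}. Throughout, $B$ is either $\Spec\ZZ$ or $\Spec k$.

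\begin{lemma}\label{lem:U}
The units on $\cU_B$ come from $B$. The group $\Pic(\cU_B)$ is infinite cyclic, and $\Pic(\cU)\to\Pic(\cU_B)$ is an isomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:modular}, $\cU$ is the stack of flat double covers of smooth curves of genus zero by nodal curves of genus $g$. \'Etale locally on the base such a cover has an equation \eqref{eqn:weierstrass} with $\deg Q=g+1$, and the choices form a torsor under $G=G_{g+1}$. Hence $\cU=[X/G]$, where $X$ is open in the affine space of pairs $(Q,F)$.

The complement of $X$ has codimension at least two in every characteristic. Indeed, write $Q=\sum Q_nx^n$ and $F=\sum F_nx^n$. A singularity at $x=z=0$ that is worse than a node imposes the four conditions
\[F_0=F_1=Q_0=Q_1^2+4F_2=0,\]
and the point can move in a surface on which $G$ acts transitively. Consequently $\Pic(X_B)=0$, the units on $X_B$ come from $B$, and those on $G_B\times_BX_B$ come from $G_B$. So $\Pic(\cU_B)$ is the character group of $G_B$. This group is infinite cyclic and does not depend on $B$.
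\end{proof}

\begin{lemma}\label{lem:V}
The stack $\cV$ is smooth over $\ZZ$. The complement $\cV\setminus\cU$ is a disjoint union of $g-1$ divisors, each smooth over $\ZZ$ with non-empty irreducible geometric fibres.
\end{lemma}

\begin{proof}
An inseparable vertex has at least three nodes. So there are none over $\cV$, and $\cV$ is smooth by Theorem \ref{thm:sing}. The complement of $\cU$ is locally the zero locus of the smoothing parameter $t$ of a node of $C$ above the node of $P$. By the proof of Proposition \ref{prop:tangent}, the locally trivial deformations surject onto $H^1(\cT)$. We can therefore correct the elementary smoothing at this node to a tangent vector of the fibre with $t\neq0$. Hence $\{t=0\}$ is smooth over $\ZZ$.

The type is locally constant along this divisor. By \eqref{eqn:numerics}, it is given by an unordered pair $\ell_1,\ell_2\geq2$, whose sum is $g+2$ if the node is odd and $g+1$ if it is even. There are $\lfloor g/2\rfloor+\lfloor(g-1)/2\rfloor=g-1$ such types. On both sides, place the chosen node of $C$ at $x=z=0$. The two equations then satisfy $Q_0=F_0=0$ in the odd case and $F_0=0$ in the even case, and the remaining conditions are open. So, in every characteristic, the locus of a given type is the image of a non-empty open subset of an affine space.
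\end{proof}

\begin{theorem}\label{thm:pic}
The group $\Pic(\Hbar_g)$ is free of rank $g$. For every algebraically closed field $k$, the restriction $\Pic(\Hbar_g)\to\Pic(\Hbar_g\otimes k)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:dimension}(ii), the complement of $\cV$ has codimension at least two in every fibre. Since $\Hbar_g\times B$ is normal and locally factorial, its Picard group is that of $\cV_B$. Lemmas \ref{lem:U} and \ref{lem:V} give the excision sequence
\[0\to\ZZ^{g-1}\to\Pic(\cV_B)\to\Pic(\cU_B)\simeq\ZZ\to0,\]
which is exact on the left because the units on $\cU_B$ come from $B$. Restriction from $\Spec\ZZ$ to $\Spec k$ is an isomorphism on the outer terms, hence also in the middle.
\end{proof}

\begin{remark}
It follows that two line bundles on $\Hbar_g$ are isomorphic as soon as they are isomorphic over $\mathbb C$. In particular, the integral relations of \cite{Cor} between the Hodge class and the boundary classes hold over $\ZZ$. The numerical Cornalba--Harris equality in positive characteristic is due to Yamaki \cite{Yam}.
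\end{remark}

\end{document}
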